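\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On Lapidus's conjecture in typical normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Lapidus predicts that a self-similar set of non-integer dimension satisfying the open set condition is Minkowski measurable exactly when it is non-lattice. We prove it in the typical normed space of every finite dimension. That is, there is one residual set of norms on $\R^d$ for which the equivalence holds for all such sets simultaneously. No assumption is made on the shape of the set, on its overlaps or on the feasible open set. The Euclidean norm itself is not covered.
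\end{abstract}

\keywords{Ahlfors regular, self-similar set, Minkowski measurability, lattice case, typical norm}
\subjclass[2020]{28A80, 52A21, 28A75}
\maketitle

\section{Introduction}

Lalley \cite{Lal} showed by renewal theory that the normalized packing numbers of a non-lattice self-similar set with the strong open set condition converge. Gatzouras \cite{Gat} obtained the corresponding statement for the volume of parallel sets, which is Minkowski measurability. Pokorn\'y and Rauch \cite{PR} asked when such limits exist for Ahlfors regular sets in general metric spaces. They gave sufficient conditions, and the decisive one is again a non-lattice condition.

Whether this condition is necessary is a harder question. In the lattice case renewal theory produces a periodic function, but does not say that this function is non-constant. Lapidus \cite[Conjecture~3]{Lap} conjectured that a lattice self-similar set in $\R^d$ with the open set condition and dimension $s\in(d-1,d)$ is never Minkowski measurable. The conjecture is now usually stated for all non-integer $s$, see \cite{Gat,KPW}. For $d=1$ its proof was completed by Kombrink and Winter \cite{KW}, who also describe the earlier work. For $d\ge2$ the published results restrict the geometry severely. In \cite{DKORU} and \cite{KPW} the parallel volume inside a generator has to be polynomial or piecewise polynomial, and Freiberg and Lippold \cite{FL1,FL2} treat explicit families of planar dusts.

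The conjecture makes sense in every normed space of finite dimension. Our main result, Theorem~\ref{T:main}, is the following.

\medskip
\emph{For every $d$ and every norm on $\R^d$ outside a meagre set, each self-similar set of that normed space which satisfies the open set condition and has non-integer dimension is Minkowski measurable if and only if it is non-lattice.}
\medskip

The norm is chosen first, so the self-similar set may be adapted to it. In this respect the theorem resembles the results on unit distances in typical norms \cite{Mat,ABS}, from which we take this way of posing the problem. As there, nothing follows for the Euclidean norm. The similarities of a typical norm are the maps $x\mapsto\pm rx+t$. Their attractors include Cantor dusts, carpets and sponges, as well as sets whose pieces cross each other in infinitely many relative positions.

The proof uses two kinds of norms. For a smooth norm, mixed differences of the periodic function with respect to the norm detect balls which touch the set at several points. Certain contacts of this kind make constancy of the periodic function a condition of arbitrarily high codimension, which the finitely many parameters of a self-similar set cannot satisfy. If there are no such contacts, the part of the set accessible to balls has bounded complexity. We then let the norm tend to a polyhedral one and conclude that the dimension is an integer.

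Section~\ref{S:prelim} collects the background on norms, self-similar sets and renewal theory. In Section~\ref{S:contact} we attach an affine subspace to each point of contact and select the smooth norms we work with. Section~\ref{S:meas} contains the main theorem and its proof.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and basic facts}
In view of \cite{KW} we assume $d\ge2$. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $\dist$ for the Euclidean distance and $D(x,\rho)$ for the open Euclidean ball. A \textbf{flat} is a proper affine subspace of $\R^d$, and $\Pp$ is the space of lines $[v]$ through the origin. The letters $c,C$ denote positive constants which may change from line to line.

A norm $\|\cdot\|$ is identified with its unit ball $B$. With the Hausdorff metric the norms form a Baire space $\Nn$. For a closed set $A$ put $\delta_A(x)=\min_{p\in A}\|x-p\|$ and $A_\eps=A+\eps B$. Nearest points always refer to $\|\cdot\|$. A compact set $K$ of dimension $s$ is \textbf{Minkowski measurable} if $\eps^{s-d}|K_\eps|$ has a positive finite limit as $\eps\to0+$. We recall Kneser's inequality
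\begin{equation}\label{kneser}
|K_{t\eps}|\le t^d|K_\eps|,\qquad t\ge1.
\end{equation}
For finite $K$ it holds because the Voronoi cells, with ties broken by a fixed order, are star-shaped about their sites. The general case follows by approximation.

Let $\Ss$ be the set of norms whose unit sphere is $C^\infty$ and has positive curvature. It is dense in $\Nn$. Writing $\|v\|=e^{f([v])}|v|$, we regard $\Ss$ as an open subset of $C^\infty(\Pp)$. Meagre and residual subsets of $\Ss$ refer to this finer topology.

Let $B\in\Ss$ and let $p\in A$ be nearest to $x$, at distance $\lambda>0$. Put $b=(x-p)/\lambda$. We call $e=[b]$ the \textbf{direction} of $p$ and $n=\nabla\|\cdot\|(b)$ its \textbf{normal}. Then $\ip nb=1$, and $\ip n{b'}<1$ for every other $b'\in B$. The normals lie on the strictly convex dual sphere, so any three distinct ones are affinely independent. If $p$ is the only nearest point, $\delta_A$ is strictly differentiable at $x$ with gradient $n$. For a flat $A$ the function
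\[
\Phi_A(x,\lambda)=\delta_A(x)-\lambda
\]
is smooth for $x\notin A$, and $d\Phi_A=(n,-1)$.

\begin{lem}\label{L:round}
Let $B_*\in\Ss$ and $\eta>0$. There are $c(\eta)>0$ and a neighbourhood of $B_*$ in $\Nn$ such that the following holds for every $B$ in it, every $b\in\partial B$ and every outer unit normal $n$ at $b$.
\begin{itemize}
\item[(R1)] If $|v|\le c(\eta)$ and $\ip nv>\eta|v|$, then $\|b-v\|<1$.
\item[(R2)] If $b'\in\partial B$ and $\ip n{b-b'}\le c(\eta)$, then $|b-b'|\le\eta$ and the outer unit normals at $b'$ are within $\eta$ of $n$.
\end{itemize}
\end{lem}

\begin{proof}
As $B\to B_*$, limits of subgradients of the norms are gradients of the limit norm. Since $B_*$ is smooth and strictly convex, (R2) follows by compactness. If $\|b-v\|\ge1$, a subgradient $n'$ at $b-v$ satisfies $\ip{n'}v\le0$. For small $v$ and $B$ near $B_*$, the vector $n'/|n'|$ is within $\eta$ of $n$. This gives (R1).
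\end{proof}

\begin{lem}\label{L:isom}
The norms whose only linear isometries are $\pm\mathrm{id}$ form an open dense subset of $\Nn$.
\end{lem}

\begin{proof}
Suppose that $B_l\to B$ and that $B_l$ has an isometry $T_l\ne\pm\mathrm{id}$. The group $PGL_d(\R)$ has no small subgroups. Hence suitable powers of the $T_l$ stay away from $\pm\mathrm{id}$, and they accumulate at an isometry of $B$. This proves openness.

For density, take a polytope with more than $2d$ pairs of vertices $\pm v_j$, where the coordinates of the $v_j$ are algebraically independent. An isometry $T$ permutes the vertices, so its entries lie in the field generated by at most $2d$ of the $v_j$. For any remaining $v_j$, independence gives first $Tv_j=\pm v_j$ and then $T=\pm\mathrm{id}$.
\end{proof}

\subsection{Self-similar sets}
Similarities of a normed space of finite dimension are affine. By Lemma~\ref{L:isom} it is enough to consider systems
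\begin{equation}\label{ifs}
\varphi_i(x)=\sigma_ir_ix+t_i,\qquad \sigma_i=\pm1,\quad 0<r_i<1,\quad i=1,\dots,N.
\end{equation}
Let $K$ be the attractor, and let $s$ solve $\sum r_i^s=1$. We write $\delta=\delta_K$, and $\varphi_w$, $r_w$, $K_w=\varphi_wK$ for a word $w$. We always assume the \textbf{open set condition}: there is a non-empty open set $U$, called feasible, such that the sets $\varphi_iU$ are disjoint subsets of $U$. Then $K$ is Ahlfors $s$-regular, and a ball of radius $\rho$ meets boundedly many $K_w$ with $r_w$ comparable to $\rho$ \cite{Hut}. Since $K\subseteq\overline U$, we have
\begin{equation}\label{local}
K\cap\varphi_wU=\varphi_w(K\cap U).
\end{equation}
By \cite{Sch} some feasible set meets $K$. We may therefore take
\begin{equation}\label{U}
U=\bigcup_w\varphi_wD(x_0,\rho_0)\qquad\text{with }x_0\in K.
\end{equation}
The system is \textbf{lattice} if $r_i=r^{k_i}$ for some $r\in(0,1)$ and positive integers $k_i$.

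Let $E$ be the finite set of points of $K$ with addresses of the form $i(i'i'')^\infty$. Every linear functional attains its maximum over $K$ on $E$. Indeed, fix one piece $K_i$ on which it is maximal and one on which it is minimal. Following these two choices according to the signs $\sigma_i$ produces such an address. Let $\V$ be the finite family of differences of points of $E\cup\bigcup_i\varphi_iE$. For $n\ne0$ put
\begin{align*}
W(n)&=\operatorname{span}\{v\in\V:\ip nv=0\},\\
g(n)&=\min\big(\{|\ip nv|/|n|:v\in\V,\ \ip nv\ne0\}\cup\{1\}\big).
\end{align*}
The \textbf{cell} of $n$ consists of the non-zero $n'$ such that $\ip{n'}v$ and $\ip nv$ have the same sign for all $v\in\V$. It is relatively open in $W(n)^\perp$. Note that $W(n')\subseteq W(n)$ for all $n'$ close to $n$.

\subsection{Compact classes}
Fix $N$, the signs $\sigma_i$ and the exponents $k_i$. A lattice system is then described by $\theta=(r,t_1,\dots,t_N)$. The members of $E$ and $\V$, indexed by addresses, depend continuously on $\theta$.

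\begin{definition}
A \textbf{class} is a compact set $\Theta$ of parameters such that
\begin{itemize}
\item for a fixed $\rho_0$, every $\theta\in\Theta$ has a feasible set of the form \eqref{U};
\item $s\notin\Z$ for every $\theta\in\Theta$;
\item the span of each subfamily of $\V$, and each intersection of such spans, has constant dimension on $\Theta$.
\end{itemize}
\end{definition}

The first condition is closed, because it says that certain open balls are disjoint. The second is open. The third partitions the parameters into finitely many locally closed sets, by semicontinuity of rank. Hence \emph{countably many classes contain all lattice systems \eqref{ifs} with the open set condition and $s\notin\Z$.}

On a class the spans and their intersections vary continuously. The following therefore hold with constants depending only on $\Theta$.
\begin{itemize}
\item[(U1)] If translates $A_i$ of spaces $W(n_i)$ have a common point, then $\dist(x,\bigcap A_i)\le C\max_i\dist(x,A_i)$ for all $x$.
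\item[(U2)] Every cell contains a vector $n$ with $g(n)\ge c$.
\item[(U3)] For a unit vector $n$, the $v\in\V$ with $|\ip nv|\le c$ do not span $\R^d$.
\end{itemize}
For (U2), intersect the closed cell with $\operatorname{span}\V$ and add up the unit vectors on the extreme rays. Each of them is orthogonal to a subfamily of corank one in $\operatorname{span}\V$. If the intersection is $\{0\}$, then $g=1$ on the cell.

\subsection{Renewal theory}
The material in this subsection is an adaptation of \cite{Gat,KPW}. All constants are uniform on a class and locally uniform in the norm.

Choose a word $w_0$ with $K_{w_0}\subseteq D(x_0,\rho_0/2)$. Then $\dist(K_{uw_0},U^c)\ge r_u\rho_0/2$ for all $u$. So if $r_w$ is comparable to $\eps$ and $K_w$ is within $C\eps$ of $U^c$, the block $w_0$ can occur in $w$ only within a bounded distance of the end. Such words have total weight $\sum r_w^s=O(\eps^\gamma)$ for some $\gamma>0$. Consequently
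\begin{equation}\label{bdry}
\{x:\ \delta(x)\le C\eps,\ \dist(x,U^c)\le C\eps\}
\end{equation}
can be covered by $O(\eps^{\gamma-s})$ balls of radius $\eps$. Since $K_j$ misses $\varphi_iU$ for $j\ne i$, the function $v(\eps)=\eps^{s-d}|K_\eps|$ satisfies
\begin{equation}\label{renewal}
v(\eps)=\sum_ir_i^s\,v(\eps/r_i)+O(\eps^\gamma).
\end{equation}
It is continuous, and bounded away from $0$ and $\infty$ on $(0,1]$. In the non-lattice case the key renewal theorem \cite[XI.1]{Fel} therefore shows that $K$ is Minkowski measurable, for every norm.

Now fix a class $\Theta$ and an interval $\Lambda=[\lambda_0,1]$, where $0<\lambda_0\le r^2$ on $\Theta$. By \eqref{renewal} the limit
\[
P_{\theta,B}(\lambda)=\lim_{l\to\infty}\sum_ir_i^s\sum_{j=0}^{k_i-1}v(r^{l-j}\lambda),\qquad\lambda\in\Lambda,
\]
exists, is positive, and is attained with error $O(r^{l\gamma})$. By \eqref{kneser} the $l$-th term is Lipschitz in $(\theta,B)$ with constant $C^l$. Hence
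\begin{equation}\label{holder}
(\theta,B)\mapsto P_{\theta,B}\in C(\Lambda)\quad\text{is locally H\"older continuous.}
\end{equation}
We call the pair $(\theta,B)$ \textbf{steady} if $P_{\theta,B}$ is constant. This is a closed condition, and it holds whenever $K$ is Minkowski measurable.

We need a local formula for $F(\lambda)=\lambda^{d-s}P_{\theta,B}(\lambda)$. Take $C_1$ large. Choose functions $0\le\phi_l\le1$, $l\in\Z$, which vanish where $\dist(x,U^c)<C_1r^l$ and equal $1$ where $\dist(x,U^c)\ge2C_1r^l$. Put
\[
\psi_l=\phi_l-\sum_i\phi_{l-k_i}\circ\varphi_i^{-1}.
\]
Using \eqref{local}, telescoping and the bound for \eqref{bdry}, we get
\[
F(\lambda)=\sum_lr^{l(s-d)}\int\psi_l\,\one\{\delta\le r^l\lambda\}\,dx.
\]
The $l$-th integrand is supported in $O(r^{l(\gamma-s)})$ balls of radius $r^l$. We magnify it by $r^{-l}$ and split it into parts supported in cubes of a prescribed small side, called \textbf{windows}. This gives
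\begin{equation}\label{windows}
F(\lambda)=\sum_\alpha h_\alpha\int\psi_\alpha\,\one\{\delta_{K_\alpha}\le\lambda\}\,dx,\qquad \sum_\alpha h_\alpha<\infty,
\end{equation}
where $K_\alpha=r^{-l}K$ and $h_\alpha=r^{ls}$ for a window of level $l$. The same data serve for all norms near a given one. We use two versions.

In the \textbf{cubical version}, $\phi_l$ is the indicator of a union of grid cubes of side $r^l$. Each $\psi_\alpha$ is then a signed sum of boundedly many indicators of axis-parallel boxes.

In the \textbf{positive version}, $\phi_l(x)=\phi(r^{-l}\dist(x,U^c))$ with $\phi$ non-decreasing and Lipschitz, and we split by a Lipschitz partition of unity. The $\psi_\alpha$ are then non-negative and uniformly Lipschitz.

Call $x\notin K$ \textbf{deep} if $\dist(x,U^c)>2C_1\delta(x)/\lambda_0$. For a deep point there is $l$ with $r^{-l}\delta(x)\in(\lambda_0,1)$ and $\phi_l(x)=1$. Iterating $\phi_l=\psi_l+\sum_i\phi_{l-k_i}\circ\varphi_i^{-1}$ and using \eqref{local}, we obtain the following for the positive version.
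\begin{itemize}
\item[(W)] One of countably many homotheties takes a given deep point to a point where $\psi_\alpha>0$ and $\delta_{K_\alpha}\in(\lambda_0,1)$ for some $\alpha$. It preserves the configuration of nearest points.
\end{itemize}

\section{Contact flats and regular norms}\label{S:contact}

\subsection{Contact flats}
The next two lemmas are a quantitative form of an idea of Pokorn\'y \cite{Pok}. He used it to show that a self-similar set whose convex hull is a polytope has countably many critical values.

\begin{definition}
A pair $(p,n)$ with $p\in K$ and $n\ne0$ is \textbf{$(\eta,\rho)$-exposed} if
\[
\ip n{q-p}\le\eta|n||q-p|\qquad\text{for all }q\in K\cap D(p,\rho).
\]
It is a \textbf{contact element} if for every $\eta>0$ it is $(\eta,\rho)$-exposed for some $\rho>0$. Its \textbf{contact flat} is then $A(p,n)=p+W(n)$.
\end{definition}

\begin{lem}\label{L:face}
There is $c_0=c_0(\Theta)>0$ with the following property. Let $(p,n)$ be $(c_0g(n),\rho)$-exposed and $p\in K_w\subseteq D(p,\rho)$. Then $p$ maximizes $\ip n\cdot$ on $K_w$, and $p+W(n)$ contains all maximizers. In particular it meets $\varphi_wE$.
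\end{lem}

\begin{proof}
Let $|n|=1$, choose $c_0$ with $c_0\diam K<1$, and put $M_u=\max_{K_u}\ip n\cdot$. Suppose that $u$ extends $w$ and $p\in K_{ui}$. Then
\[
0\le M_u-M_{ui}\le M_u-\ip np<g(n)r_u.
\]
On the other hand $M_u-M_{ui}=r_u|\ip nv|$ for some $v\in\V$. Hence $M_u=M_{ui}$, and following an address of $p$ we get $M_w=\ip np$. Every maximizer is a convex combination of the maximizers in $\varphi_wE$, whose differences lie in $W(n)$.
\end{proof}

It follows that there are only countably many contact flats. For a contact element $(p,n)$ we have
\begin{equation}\label{support}
\ip n{q-p}\le0\qquad\text{for all $q\in K$ near $p$},
\end{equation}
and the same holds with $n$ replaced by any vector of its cell. If $B\in\Ss$, a nearest point $p$ of $x\notin K$ and its normal form a contact element. Moreover, $p$ is also the nearest point to $x$ in its contact flat.

\begin{lem}\label{L:stable}
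Let $B\in\Ss$ and $x\notin K$. Then $x$ has finitely many nearest points $p_i$. If $x'$ is close to $x$, each nearest point of $x'$ is close to some $p_i$, and its contact flat is contained in that of $p_i$.
\end{lem}

\begin{proof}
By \eqref{support} and strict convexity the nearest points are isolated. Let $p'$ be nearest to $x'$ and close to $p_i$, so that its normal $n'$ is close to $n_i$. By (R1), the pair $(p',n_i)$ is $(c_0g(n_i),\rho)$-exposed with $\rho$ independent of $x'$, and so is $(p_i,n_i)$. Cover $K$ by finitely many pieces of diameter less than $\rho$. If $p'$ is close enough to $p_i$, a piece containing $p'$ also contains $p_i$. Lemma~\ref{L:face} gives $p'\in A(p_i,n_i)$. Finally, $W(n')\subseteq W(n_i)$.
\end{proof}

\subsection{General position}
The following is a transversality statement in the manner of Thom. It concerns all flats at once and does not involve $K$.

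\begin{lem}\label{L:gp}
Every norm outside a meagre subset of $\Ss$ has the following property. Let $L\subseteq\R^{d+1}$ be an affine subspace and let $A_1,\dots,A_m$ be flats. Consider the points $(x,\lambda)\in L$ with $\lambda>0$ at which all $\Phi_{A_i}$ vanish, the directions $e_1,\dots,e_m$ are distinct, and $d\Phi_{A_m}|_L$ lies in the span of the other $d\Phi_{A_i}|_L$. At these points $e_m$ takes only countably many values.
\end{lem}

\begin{proof}
By discarding flats we may assume that the forms $d\Phi_{A_i}|_L$, $i<m$, are independent. Fix $m$ and all dimensions. Then $\pi=(L,A_1,\dots,A_m)$ ranges over a manifold. Let $M$ exceed its dimension.

Suppose that $e_m$ takes uncountably many values. We can then choose points $z_1,\dots,z_M$ of the above kind such that each $e_m(z_j)$ differs from all other directions occurring at these points. Indeed, among points with distinct values of $e_m$ each excludes fewer than $m$ others, and a large directed graph of bounded out-degree has a large independent set. From a countable base choose open sets $G_j\Subset G_j'\subseteq\Pp$, with the $\overline{G'_j}$ disjoint, such that $e_m(z_j)\in G_j$ and all other directions avoid $\bigcup\overline{G'_j}$.

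For fixed $G_j,G_j'$, the norms admitting such $\pi,z_1,\dots,z_M$ form an $F_\sigma$ set. It remains to show that it has empty interior. Take smooth $\chi_j$ supported in $G_j'$ and equal to $1$ on $G_j$. Fix $f\in\Ss$ and suppose that $f+\sum t_j\chi_j$ belongs to the set, with $t$ small. A local minimizer of a norm on a flat is a global one. Hence, near $z_j$, the perturbation leaves $\delta_{A_i}$ unchanged for $i<m$ and multiplies $\delta_{A_m}$ by $e^{t_j}$.

For the norm $f$, consider the manifold of tuples $(\pi,z_1,\dots,z_M)$ with $z_j=(x_j,\lambda_j)\in L$, at which the $\Phi_{A_i}|_L$, $i<m$, vanish and have independent differentials. On it define the smooth map
\[
(\pi,z_1,\dots,z_M)\mapsto\big(\log\lambda_j-\log\delta_{A_m}(x_j)\big)_{j\le M}\in\R^M.
\]
It takes the value $t$ at a point where its differential vanishes along the fibre $\pi=\mathrm{const}$. The rank there is less than $M$. By Sard's theorem such $t$ form a null set.
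\end{proof}

Fix a norm as in the lemma and flats $A_1,\dots,A_m$. Let $\Sigma$ be the $(d+1-m)$-dimensional manifold on which the $\Phi_{A_i}$ vanish, have independent differentials and give distinct directions. The differential of a smooth function on $\Sigma$ vanishes almost everywhere on its zero set. We obtain two consequences.
\begin{itemize}
\item[(G1)] For each hyperplane $L\subseteq\R^{d+1}$ there is a countable $Z\subseteq\Pp$ such that $e_i\in Z$ for some $i$ at almost every point of $\Sigma$ that lies in $L$.
\item[(G2)] For each further flat $A_0$ there is a countable $Z\subseteq\Pp$ such that $e_i\in Z$ for some $i\ge1$ at almost every point of $\Sigma$ with $\Phi_{A_0}=0$ and $e_0\notin\{e_1,\dots,e_m\}$.
\end{itemize}

\subsection{Unstable pairs}
Fix a class $\Theta$. For a quantity depending on $f\in\Ss$, let $\Delta_\xi$ denote its increment when $f$ is replaced by $f+\xi$. Fix a countable set $\mathcal D\subseteq C^\infty(\Pp)$ such that, for every open $G\subseteq\Pp$, the members of $\mathcal D$ supported in $G$ are uniformly dense in $C_c(G)$.

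\begin{definition}
A pair $(\theta,f)\in\Theta\times\Ss$ is \textbf{unstable} if there is $1\le m\le d$ with the following property. For every $M$ there are $c>0$ and linear maps $X_1,\dots,X_m:\R^M\to C^\infty(\Pp)$, taking the standard basis into $\mathcal D$, such that
\begin{equation}\label{unstable}
\osc_\Lambda\big(\Delta_{X_1a_1}\cdots\Delta_{X_ma_m}P_{\theta,f'}\big)\ge c\,|a_1|\cdots|a_m|
\end{equation}
for all $f'$ in a neighbourhood of $f$ and all $|a_i|\le c$.
\end{definition}

\begin{lem}\label{L:box}
For all $f$ outside a meagre subset of $\Ss$, there is no $\theta\in\Theta$ such that $(\theta,f)$ is both steady and unstable.
\end{lem}

\begin{proof}
We work locally in $f$. Let $\gamma$ be the exponent in \eqref{holder}, let $q=Nd+1$, and take $M>d2^dq/\gamma$. Fix $m$, the maps $X_i$, a rational $c$ and a basic open set $\mathcal U\subseteq\Ss$. There are countably many such choices. Let $\Theta'$ be the compact set of those $\theta$ for which \eqref{unstable} holds throughout $\mathcal U$. The $f\in\mathcal U$ which are steady with some $\theta\in\Theta'$ form a relatively closed set. It suffices to show that it meets each small slice
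\[
\{f+X_1a_1+\dots+X_ma_m:\ |a_i|\le c'\}\subseteq\mathcal U
\]
in a null set of parameters $a=(a_1,\dots,a_m)$.

Take an $\eps$-net in $\Theta'$ with $O(\eps^{-q})$ points. By \eqref{holder}, each parameter in question belongs, for some $\theta$ in the net, to the set $S$ on which $\osc_\Lambda P_{\theta,\cdot}\le C\eps^\gamma$. Suppose that all $2^m$ corners of a box $\prod_i\{a_i,a_i'\}$ lie in $S$. By \eqref{unstable}, $|a_i-a_i'|\le C\eps^{\gamma/m}$ for some $i$. Such boxes thus have measure $O(\eps^{\gamma M/m})$.

By $m$ applications of the Cauchy--Schwarz inequality, as in \cite{Erd}, their measure is at least $c|S|^{2^m}$. The union of the sets $S$ therefore has measure $O(\eps^{\gamma M/(m2^m)-q})$, which tends to zero.
\end{proof}

We call a norm in $\Ss$ \textbf{regular} (for $\Theta$) if it satisfies the conclusions of Lemmas~\ref{L:gp} and~\ref{L:box}. Regular norms are dense in $\Ss$, and hence in $\Nn$.

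\section{Measurability}\label{S:meas}

\subsection{Setup and main results}

\begin{thm}\label{T:main}
For every $d$ there is a residual set of norms on $\R^d$, each of which has the following property. Let $K$ be the attractor of finitely many contracting similarities of the norm. Suppose that they satisfy the open set condition and that the dimension of $K$ is not an integer. Then $K$ is Minkowski measurable if and only if the system is non-lattice.
\end{thm}

The theorem follows from a statement about a single class.

\begin{prop}\label{P:class}
Let $\Theta$ be a class. The norms $B$ such that $(\theta,B)$ is steady for some $\theta\in\Theta$ form a closed nowhere dense subset of $\Nn$.
\end{prop}

\begin{rem}
In particular, for a fixed lattice system \eqref{ifs} with the open set condition and $s\notin\Z$, the norms for which $K$ is Minkowski measurable are nowhere dense. The condition $s\notin\Z$ cannot be omitted, since a cube is Minkowski measurable for every norm.
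\end{rem}

The link between smooth and polyhedral norms is the following property, which does not involve the norm. A flat is \textbf{$c$-anchored} at $(p,\rho)$ if it meets $\varphi_wE$ for some word $w$ with
\[
c\rho\le r_w\le\rho\qquad\text{and}\qquad K_w\cap D(p,\rho)\ne\varnothing.
\]
We call $\theta$ \textbf{$(\eta,c)$-tame} if $A(p,n)$ is $c$-anchored at $(p,\rho)$ whenever $(p,n)$ is an $(\eta,\rho)$-exposed contact element with $\rho\le1$ and $D(p,\rho)\subseteq U$.

\subsection{Proofs of the main results}
We first deduce both results from the next two lemmas.

\begin{lem}\label{L:tame}
Let $\Theta$ be a class and $B_*\in\Ss$. There are $\eta,c>0$ and a neighbourhood $\mathcal U$ of $B_*$ in $\Nn$ such that $\theta\in\Theta$ is $(\eta,c)$-tame whenever $(\theta,B)$ is steady for some regular $B\in\mathcal U$.
\end{lem}

\begin{lem}\label{L:poly}
Let $B$ be a polytope satisfying {\rm(R1)} for $\eta$, and let $\theta\in\Theta$ be a limit of $(\eta,c)$-tame parameters in $\Theta$. Then $(\theta,B)$ is not steady.
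\end{lem}

\begin{proof}[Proof of Proposition~\ref{P:class}]
The set is closed by \eqref{holder} and the compactness of $\Theta$. Suppose it has non-empty interior, and pick $B_*\in\Ss$ in the interior. Take $\eta,c,\mathcal U$ from Lemma~\ref{L:tame}. Shrink $\mathcal U$ so that it is open, lies in the set, and all its members satisfy (R1) for $\eta$.

Choose a polytope $B\in\mathcal U$ and regular norms $B_l\in\mathcal U$ converging to $B$. There are $\theta_l\in\Theta$ with $(\theta_l,B_l)$ steady, and we may assume that $\theta_l\to\theta$. Then $(\theta,B)$ is steady and all $\theta_l$ are $(\eta,c)$-tame. This contradicts Lemma~\ref{L:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take countably many classes containing all lattice systems \eqref{ifs} with the open set condition and $s\notin\Z$. Remove the corresponding sets of Proposition~\ref{P:class} from the set of Lemma~\ref{L:isom}. For a remaining norm every system has the form \eqref{ifs}. No lattice system in question is steady, so none has a Minkowski measurable attractor. The non-lattice case was treated after \eqref{renewal}.
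\end{proof}

The proof of Lemma~\ref{L:poly} extends the piecewise polynomial argument of \cite{KPW} to infinitely many pieces.

\begin{proof}[Proof of Lemma~\ref{L:poly}]
All distances $\delta$ refer to the polytope $B$. First consider a tame parameter. Let $x\in D(x_0,\rho_1)\smallsetminus K$ be a point where $\delta$ is differentiable, with $\rho_1>0$ small and independent of the parameter. Put $n=\nabla\delta(x)$ and let $p$ be a nearest point.

The convex function $\|\cdot-p\|$ majorizes $\delta$ and equals it at $x$, so $n$ is a subgradient of the norm at $x-p$. For $q\in K$ we have $\delta(x+q-p)\le\delta(x)$, so $(p,n)$ is a contact element. By (R1) it is $(\eta,c(\eta)\delta(x))$-exposed. Since $n\perp W(n)$, the point $p$ is also nearest to $x$ in $A(p,n)$. Tameness now gives a word $w$, a point $a\in\varphi_wE$ and a span $W$ of a subfamily of $\V$ with
\begin{equation}\label{PL}
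\delta(x)=\delta_{a+W}(x),\qquad C^{-1}\delta(x)\le r_w\le C\delta(x),\qquad\dist(x,K_w)\le C\delta(x).
\end{equation}
Points of differentiability are dense. There are finitely many choices of $w,a,W$ when $\delta(x)$ is bounded below, and they depend continuously on the parameter. So \eqref{PL} holds for the limit parameter $\theta$ at every point $x\notin K$ of some ball centred on $K$.

Some $\varphi_u$ maps $U$ into this ball, and by \eqref{local} it carries every window there. Each $\delta_{a+W}$ is a maximum of finitely many affine functions, whose gradients depend only on $W$. Consider, in a window, the continuous function $\max(\lambda_0,\min(\delta_{K_\alpha},1))$. By \eqref{PL} it agrees at each point with one of at most $C$ affine functions, whose gradients lie in a finite set independent of $\alpha$. It is therefore affine on each region cut out by the hyperplanes where two of these functions agree.

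Use the cubical version of \eqref{windows}. For $\lambda\in(\lambda_0,1)$ each integral is a signed sum of boundedly many volumes of polytopes. Their facet normals come from a fixed finite set. After translating the window to the origin, their support numbers are bounded and affine in $\lambda$. For fixed normals, the volume is a piecewise polynomial of degree at most $d$ in the support numbers, with finitely many polyhedral pieces. Thus each integral is a piecewise polynomial in $\lambda$, with a bounded number of pieces and bounded coefficients. As $\sum h_\alpha<\infty$, we get
\[
F(\lambda)=\sum_{j=0}^d\beta_j(\lambda)\lambda^j,
\]
where each $\beta_j$ is a pure jump function of bounded variation. In particular $\beta_j'=0$ almost everywhere.

If the pair were steady, $F$ would be a positive multiple of $\lambda^{d-s}$, and hence smooth. Induction on $k$ gives $F^{(k)}=\sum_j\beta_j\cdot(\lambda^j)^{(k)}$ almost everywhere. Thus $F^{(d+1)}=0$, which contradicts $s\notin\Z$.
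\end{proof}

For Lemma~\ref{L:tame} we need to know which contacts a steady pair excludes.

\begin{lem}\label{L:forbidden}
Let $B$ be regular and $(\theta,B)$ steady. Let $2\le m\le d$, and let $A_1,\dots,A_m$ be flats without a common point, any $m-1$ of which have one. Let $Y$ be a Borel set of deep points. Assume that each point of $Y$ has exactly $m$ nearest points, with linearly independent normals and with contact flats contained in $A_1,\dots,A_m$, respectively. Then $\Hh^{d+1-m}(Y)=0$ in each of the following cases.
\begin{itemize}
\item[(a)] Each direction $e_i$ takes every value only on an $\Hh^{d+1-m}$-null subset of $Y$.
\item[(b)] $m=2$, the contact flats equal $A_1$ and $A_2$, and $A_2$ is a hyperplane.
\end{itemize}
\end{lem}

\begin{proof}
Let $f$ represent $B$. We suppose that $Y$ has positive measure and show that $(\theta,f)$ is unstable, contrary to regularity. We use the positive version of \eqref{windows}. By (W) we may assume that $Y$ and the $A_i$ refer to some $K_\alpha$, and that $Y$ lies where the corresponding weight is positive and $\delta_{K_\alpha}\in(\lambda_0,1)$.

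\medskip
\emph{Step 1: mixed differences.} In this step $m=1$ is also allowed. Let $b_1^0,\dots,b_m^0\in\partial B$ have linearly independent normals $n_i^0$. Choose linear coordinates $x=(y,z)\in\R^m\times\R^{d-m}$ with $y_i=\ip{n_i^0}x$. Choose small neighbourhoods $G_i\Subset G_i'$ of $[b_i^0]$, with the $\overline{G_i'}$ disjoint, and take the windows small.

Fix a window with centre $x_\alpha$. We may assume $\delta_{K_\alpha}(x_\alpha)\ge\lambda_0/2$, since otherwise its term in \eqref{windows} does not depend on the norm near $f$. Let $K^i$ consist of the $q\in K_\alpha$ with $[x_\alpha-q]\in\overline{G'_i}$, and $K^0$ of those with $[x_\alpha-q]\notin\bigcup G_i'$. Put $\delta_i=\delta_{K^i}$. A perturbation $\xi_i$ supported in $G_i$ changes only $\delta_i$ in the window. Hence
\begin{equation}\label{product}
\Delta_{t_1\xi_1}\cdots\Delta_{t_m\xi_m}\one\{\delta_{K_\alpha}\le\lambda\}
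=-\one\{\delta_0>\lambda\}\prod_{i=1}^m\Delta_{t_i\xi_i}\one\{\delta_i>\lambda\}.
\end{equation}

The set $K^i$ lies in two opposite narrow cones. So $\delta_i$ is the minimum of at most two Lipschitz functions, with gradients close to $n_i^0$ and $-n_i^0$, respectively. Choosing one of them for each $i$ gives, for fixed $z$, a uniformly bi-Lipschitz map of $y$ into $\R^m$. The right side of \eqref{product} vanishes unless $|\delta_i-\lambda|\le Ct_i\sup|\xi_i|$ for all $i$. Its integral in $y$ is therefore $O(t_1\cdots t_m)$, uniformly in $\alpha,z,\lambda$ and in norms near $f$.

For the norm $f$, call $x=(y,z)$ a \emph{solution} over $(z,\lambda)$ if $\delta_1=\dots=\delta_m=\lambda\le\delta_0$ at $x$. There are at most $2^m$ solutions over each $(z,\lambda)$. Call a solution \emph{simple} if it has exactly $m$ nearest points. Summing over windows, define finite measures
\[
d\mu=\frac{h_\alpha\psi_\alpha(x)\lambda^m}{|\det(\partial\delta_i/\partial y_j)|}\,dz\,d\lambda,
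\qquad d\mu'=h_\alpha\,dz\,d\lambda
\]
on the simple solutions and on the other solutions, respectively.

Let $f'\to f$ and $t_i\to0+$, with $\xi_i$ in a bounded subset of a fixed finite-dimensional subspace of $C^\infty_c(G_i)$. We claim that for $\chi\in C(\Lambda)$, with $F$ evaluated at $f'$,
\begin{multline}\label{mixed}
\Big|\frac1{t_1\cdots t_m}\int_\Lambda\chi\,\Delta_{t_1\xi_1}\cdots\Delta_{t_m\xi_m}F\,d\lambda+\int\chi(\lambda)\prod_i\xi_i(e_i)\,d\mu\Big|\\
\le C\sup|\chi|\int\prod_i\max_e|\xi_i(e)|\,d\mu'+o(1).
\end{multline}
Here $e$ runs over the directions of the nearest points of the solution.

To see this, we may argue along sequences for which the $\xi_i$ converge. Fix $(\alpha,z,\lambda)$. The support of \eqref{product} in $y$ shrinks to the solutions. Near a simple solution the increment of $\delta_i$ is $t_i(\lambda\xi_i(e_i)+o(1))$, and the gradient of $\delta_i$ tends to the normal. The substitution $y\mapsto(\delta_1,\dots,\delta_m)$ gives the density of $\mu$. Near any other solution the increment is at most $Ct_i(\max_e|\xi_i(e)|+o(1))$ in absolute value. Dominated convergence now yields \eqref{mixed}.

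If $\int_\Lambda\chi\lambda^{d-s}\,d\lambda=0$, the first integral in \eqref{mixed} is bounded by a constant times the oscillation of the mixed difference of $P$. Thus lower bounds for it give \eqref{unstable}.

\medskip
\emph{Step 2: case} (b). Apply Step~1 with $m=1$, where $[b_1^0]$ is the direction $e_1$ at a point of the support of $\Hh^{d-1}|_Y$. Almost every point has a unique nearest point, so $\mu'=0$. The measure $\mu$ is a restriction of $\sum h_\alpha\psi_\alpha\lambda\,dx$. Let $\tilde\mu$ be its image on $G_1\times(\lambda_0,1)$ under $x\mapsto(e,\lambda)$.

Up to a null set, the points with a given $k$-dimensional contact flat form segments $p+\lambda b$, $0<\lambda<R(p,b)$. On them Lebesgue measure has the form $\lambda^{d-1-k}\,d\lambda\,d\beta(p,b)$. The segments which meet a window at some $\lambda\in\Lambda$ have bounded total $\beta$-measure, because their parts with $\lambda<\lambda_0$ are disjoint and lie in a bounded region. Since $\psi_\alpha$ is Lipschitz, it follows that $\partial_\lambda\tilde\mu=\nu_1-\nu_2$ with finite measures $\nu_1,\nu_2$. Here $\nu_1$ comes from the interiors of the segments and vanishes on every subset of a graph $\lambda=\lambda(e)$. The measure $\nu_2\ge0$ comes from their endpoints.

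Since $A_1$ misses the hyperplane $A_2$, it is parallel to it. On $Y$ we thus have
\[
\lambda\,(1-\ip{n_2}{b_1})=\ip{n_2}{p_1-p_2}=\mathrm{const}\ne0.
\]
So $\lambda$ is locally a smooth function of $e_1$, and $Y$ is a smooth image of the pairs $(p_1,b_1)$ whose segments end in $Y$. These pairs therefore have positive $\beta$-measure. Since $n_1,n_2$ are independent, each value of $\lambda$ occurs only on a null subset of $Y$. Hence $\partial_\lambda\tilde\mu$ has non-zero mass on a graph, even after countably many values of $\lambda$ are removed. No finite sum of product measures has this property.

Consequently the linear map taking $\xi\in C_c(G_1)$ to the measure $\int\xi(e)\,\tilde\mu(de,\cdot)$ has infinite rank. For any $M$ we can choose $M$ functions in $\mathcal D$, supported in $G_1$, whose images are independent modulo $\lambda^{d-s}d\lambda$. Finitely many test functions $\chi$ witness this independence, and \eqref{mixed} gives \eqref{unstable} with $m=1$.

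\medskip
\emph{Step 3: preparations for case} (a). Apply Step~1 to the nearest points of a point in the support of $\Hh^{d+1-m}|_Y$.

There is a countable $Z\subseteq\Pp$ such that for $\mu'$-almost every solution and some $i$,
\begin{equation}\label{Z}
\text{all its nearest points in $K^i$ have directions in $Z$.}
\end{equation}
Indeed, choose one nearest point in each $K^i$, $i\ge1$, and one further nearest point, with normal $n_0$. There are countably many possibilities for their contact flats. For almost every such solution, $(n_0,-1)$ lies in the span of the $(n_i,-1)$. Since the $n_i$ are independent, this rules out $n_0=-n_i$. So the $m+1$ directions are distinct, and by (G2) one of $e_1,\dots,e_m$ lies in a fixed countable set. As this holds for every choice of the nearest points, \eqref{Z} follows.

Add to $Z$ the atoms of the distributions of the $e_i$ under $\mu$. Let $\mu_0$ be the restriction of $\mu$ to the set where $e_i\in G_i\smallsetminus Z$ for all $i$. The solutions lie on Lipschitz graphs over $(z,\lambda)$, so assumption (a) gives $\mu_0(Y)>0$.

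Since $\bigcap A_i=\varnothing$, there are vectors $\zeta_i$ orthogonal to the directions of $A_i$ with
\[
\sum_i\zeta_i=0,\qquad\sum_i\ip{\zeta_i}{p_i}=1\quad(p_i\in A_i).
\]
In any such relation all $\zeta_i$ are non-zero, because any $m-1$ of the flats meet. Moreover,
\begin{equation}\label{zeta}
\sum_{i\in J}\pm\zeta_i\ne0\qquad\text{for all signs and all }\varnothing\ne J\subsetneq\{1,\dots,m\}.
\end{equation}
Otherwise, evaluation at a common point of the $A_i$, $i\in J$, would give $\sum_J\pm\ip{\zeta_i}{p_i}=0$. Adding or subtracting this relation would make some $\zeta_i$ vanish.

For $e\in G_i$ let $b(e)\in\partial B$ be its representative near $b_i^0$. Put
\[
\kappa_i=\ip{\zeta_i}{b(e_i)}\quad(1\le i\le m),\qquad\kappa_0=1/\lambda.
\]
On $Y$, near the chosen point, we have $\kappa_0+\kappa_1+\dots+\kappa_m=0$.

We next check that sums $\sum_J\pm\kappa_i$, with $J$ as in \eqref{zeta}, have no atoms under $\mu_0$. Since $G_i$ is small, $\zeta_i\perp W(n)$ for every normal $n$ whose direction lies in $G_i$. So at any solution, in any window, $\lambda\kappa_i=\pm\ip{\zeta_i}{x-p_i}$, and $\ip{\zeta_i}{p_i}$ takes only countably many values. By \eqref{zeta}, a level set of the sum lies in countably many hyperplanes of $(x,\lambda)$-space. These are $\mu_0$-null by (G1), because the $e_i$ have no atoms under $\mu_0$. Clearly $\kappa_0$ has no atoms either.

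\medskip
\emph{Step 4: construction of the perturbations.} Given $M$, choose linear forms $\ell_1,\dots,\ell_{mM}$ on $\R^M$, any $M$ of which are independent. At most $M-1$ of them vanish at a non-zero vector. By compactness,
\begin{equation}\label{code}
\max_j\prod_{i=1}^m|\ell_j(a_i)|\ge c\prod_{i=1}^m|a_i|.
\end{equation}
Let $\omega_1,\dots,\omega_{mM}$ be independent and uniformly distributed in $[T,2T]$, and put
\[
Q(j_0,\dots,j_m)=\int\prod_{i=0}^m\cos(\omega_{j_i}\kappa_i)\,d\mu_0.
\]
We expand the cosines into exponentials and let $T\to\infty$, as in Wiener's lemma. The expectation of $Q(j,\dots,j)$ tends to
\[
2^{-m-1}\sum_{\pm}\mu_0\{\pm\kappa_0\pm\dots\pm\kappa_m=0\}>0.
\]
These diagonal entries are bounded and independent. Hence they all exceed some $c_1>0$ with a probability that stays bounded away from zero.

Suppose the indices are not all equal, and partition $\{0,\dots,m\}$ according to the value of $j_i$. Some block $J$ is either $\{0\}$ or a proper subset of $\{1,\dots,m\}$. In each exponential term, the frequency $\omega$ of this block multiplies a function $S=\sum_J\pm\kappa_i$ without atoms. The mean square of the integral of this term is at most
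\[
\iint\big|\mathbb E\,e^{\mathrm i\omega(S(x)-S(x'))}\big|\,d\mu_0(x)\,d\mu_0(x')\longrightarrow0.
\]
We can thus fix arbitrarily large frequencies for which the diagonal entries exceed $c_1$ and all other entries are as small as we please.

Let $\chi_j$ be $\cos(\omega_j/\lambda)$ minus the constant that makes $\int_\Lambda\chi_j\lambda^{d-s}\,d\lambda=0$. This constant is small by the Riemann--Lebesgue lemma. Put
\[
X_ia=\vartheta_i\sum_j\ell_j(a)\cos(\omega_j\kappa_i),
\]
where $\vartheta_i\in C_c^\infty(G_i)$ and $0\le\vartheta_i\le1$. We can let $\vartheta_i$ tend to $0$ at every point of $Z$ while $\vartheta_i(e_i)\to1$ for $\mu_0$-almost every solution. Take $\xi_i=X_ia_i$ with unit vectors $a_i$, and $\chi=\chi_j$. By \eqref{Z}, the $\mu'$-integral in \eqref{mixed} becomes arbitrarily small, uniformly in the $a_i$. The $\mu$-integral is then as close as we please to $Q(j,\dots,j)\prod_i\ell_j(a_i)$.

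By \eqref{code}, this quantity is bounded away from zero for some $j$. All these estimates survive a small uniform change of the functions, so we may take them from $\mathcal D$. Now \eqref{mixed} gives \eqref{unstable}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tame}]
By induction on $k=0,\dots,d-1$ we find $\eta_k,c_k'>0$ and a neighbourhood of $B_*$ for which the conclusion holds, with these constants, for contact flats of dimension at most $k$.

Choose small constants in the following order: first $\tau$, depending on $\Theta$; then $\beta\le\tau$, small compared with $c(\tau)$ and $\eta_{k-1}$; then $\eta_k\le\beta$, small compared with $\eta_{k-1}c(\eta_{k-1})$. For $k=0$ the conditions involving $\eta_{k-1}$ are omitted. We use Lemma~\ref{L:round} for finitely many values of $\eta$, and these determine the neighbourhood. No constant will depend on the curvature of $B$.

Let $B$ be regular and $(\theta,B)$ steady. Let $(p_0,n_0)$ be an $(\eta_k,\rho)$-exposed contact element with $|n_0|=1$, $\rho\le1$ and $D(p_0,\rho)\subseteq U$. Suppose that $A=A(p_0,n_0)$ has dimension $k$. If $k=d-1$, the cell of $n_0$ lies in a line, so $g(n_0)\ge c$ by (U2). Then $A$ is anchored by Lemma~\ref{L:face}. So let $k\le d-2$.

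\medskip
\emph{Step 1: an extremal ball.} Add to $n_0$ a small multiple of the vector given by (U2). In this way we find a non-empty relatively open set $\mathcal O$ of unit vectors in the cell of $n_0$ such that
\[
|n-n_0|\le\beta\quad\text{and}\quad g(n)\ge c\beta\qquad\text{for }n\in\mathcal O.
\]
Fix $n\in\mathcal O$, and let $b=b_n\in\partial B$ have outer normal $n$. With a small constant $c'$, maximize $\lambda-|p-p_0|$ over the compact set
\[
\{(p,\lambda):\ p\in K\cap A,\ 0\le\lambda\le c'\rho,\ \delta(p+\lambda b)=\lambda\}.
\]
The maximum is positive by \eqref{support}. So a maximizer $(p,\lambda)$ satisfies $|p-p_0|<\lambda$, and the point $x=p+\lambda b$ is deep.

If $\lambda=c'\rho$, then $(p,n)$ is $(c_0g(n),c''\rho)$-exposed by (R1), with a constant $c''>0$. Then $A$ is anchored by Lemma~\ref{L:face}. So assume $\lambda<c'\rho$. Since $\ip{n_0}{p-p_0}=0$, every $q\in K\cap D(p_0,\rho)$ satisfies
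\begin{equation}\label{cone}
\ip n{q-p}\le\beta|q-p|+\ip{n_0}{q-p_0}\le2\beta|q-p|+\eta_k\lambda.
\end{equation}
By (R2), all nearest points of $x$ are therefore within $\tau\lambda$ of $p$. Their normals, scaled to unit length, are within $2\tau$ of $n_0$.

Suppose that $p$ is not in the interior of $K\cap A$ relative to $A$. Take $y\in A\smallsetminus K$ very close to $p$. Let $p'$ be a nearest point of $y+\lambda b/2$, with normal $n'$. The only nearest point of $p+\lambda b/2$ is $p$, so $A(p',n')\subseteq A$ by Lemma~\ref{L:stable}. The inclusion is strict, for otherwise $p'$ would be the nearest point in $A$, which is $y$.

The element $(p',n')$ is $(\eta_{k-1},\rho/2)$-exposed. For $|q-p'|\le c(\eta_{k-1})\lambda/3$ this follows from (R1), and for the other $q$ from \eqref{cone}. By induction $A(p',n')$ is anchored, and hence so is $A$.

Now let $p$ be a relative interior point. We claim that the contact flats of the nearest points of $x$ have no common point. Otherwise (U1) gives a common point $z$ with $|z-p|\le C\tau\lambda<\lambda$. Dilate the ball $x+\lambda B$ about $z$ by a factor $t$ slightly larger than $1$. The tangent hyperplanes at the nearest points pass through $z$, so they still support the ball. By \eqref{support} and compactness, the interior of the new ball misses $K$. The point $z+t(p-z)$ lies in $K\cap A$. The maximized quantity has thus increased by at least $(t-1)(\lambda-|z-p|)>0$, a contradiction.

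We have shown that $A$ is anchored, with a uniform constant, unless the following holds:
\begin{itemize}
\item[$(*)$] For every $n\in\mathcal O$ there is a deep point $x=p+\lambda b_n$, with $p\in A$ one of its nearest points, whose contact flats have no common point and whose unit normals are within $2\tau$ of $n_0$.
\end{itemize}
It remains to derive a contradiction from $(*)$.

\medskip
\emph{Step 2: the contacts lie in one hyperplane.} By (U3) there is $\nu\ne0$ orthogonal to $W(n')$ for all unit vectors $n'$ within $2\tau$ of $n_0$. Call $\ip\nu{q-p_0}$ the \emph{level} of $q$, and let $H\supseteq A$ be the hyperplane of level zero. We claim that all nearest points of a point $x$ as in $(*)$ lie in $H$.

Suppose not. By Lemma~\ref{L:stable}, in a small ball around $x$ the nearest points have finitely many levels. Consider the points of this ball having a nearest point of level zero, and those having one of another level. These are two relatively closed sets which cover the ball. Neither is the whole ball, as one sees by moving from $x$ towards a nearest point. Their intersection therefore disconnects the ball, and so has positive $\Hh^{d-1}$-measure.

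Three distinct normals are affinely independent, and there are countably many contact flats. So the points with at least three nearest points lie on countably many manifolds of dimension $d-2$. We obtain a set $Y$ of deep points with $\Hh^{d-1}(Y)>0$, each having exactly two nearest points, with fixed contact flats $A_1,A_2$ at different levels. The two normals are distinct and not opposite, hence independent.

If one of the flats is a hyperplane, this contradicts Lemma~\ref{L:forbidden}(b). Otherwise consider the points of $Y$ with a given value of $b_1=(x-p_1)/\lambda$. They lie in $A_1+\R b_1$, which has dimension at most $d-1$. This flat is transversal to the hypersurface $\{\delta_{A_1}=\delta_{A_2}\}$, because $\ip{n_1-n_2}{b_1}>0$. So these points form an $\Hh^{d-1}$-null set. The same holds for $b_2$, and this contradicts Lemma~\ref{L:forbidden}(a). The claim follows, and all the contact flats of $x$ lie in $H$.

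\medskip
\emph{Step 3: conclusion.} Put $\kappa(x,\lambda)=\ip\nu{x-p_0}/\lambda$. For a nearest point in $H$ we have $\kappa=\ip\nu b$, so its direction determines $\kappa$ up to sign.

At the points of $(*)$ we have $\kappa=\ip\nu{b_n}$, and these values fill a set containing an interval. Indeed, $b_n$ is the gradient at $n$ of the support function of $B$. The vector $\nu$ is tangent to the cell, and by positive curvature the derivative of $\ip\nu{b_n}$ in the direction $\nu$ is positive unless $n$ is parallel to $\nu$. Since $k\le d-2$, the set $\mathcal O$ contains vectors not parallel to $\nu$.

Consider one of the countably many finite families of contact flats $A_i\subseteq H$, and the common zeros of the $\Phi_{A_i}$ with $\lambda>0$ and distinct directions. Where the $d\Phi_{A_i}$ are dependent, $\kappa$ takes countably many values by Lemma~\ref{L:gp}. The other zeros form a manifold, on which the critical values of $\kappa$ are a null set by Sard's theorem. Hence there is a point $x$ as in $(*)$, with nearest points $p_1,\dots,p_{m'}$ and contact flats $A_1,\dots,A_{m'}$, at which
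\[
d\Phi_{A_1},\dots,d\Phi_{A_{m'}},\ d\kappa
\]
are linearly independent. Number the flats so that $A_1,\dots,A_m$ is a minimal subfamily without a common point.

Let $\delta_i$ be the distance to a small compact neighbourhood of $p_i$ in $K$. It is strictly differentiable at $x$. Therefore the functions $\delta_i-\lambda$, $i\le m'$, together with $\kappa$, can be completed to a bi-Lipschitz chart of $\R^{d+1}$ near $(x,\delta(x))$. In a small coordinate cube let
\[
\Sigma'=\{\delta_i=\lambda\text{ for }i\le m,\quad\delta_i>\lambda\text{ for }i>m\}.
\]
This is a connected Lipschitz manifold of dimension $d+1-m$ on which $\lambda=\delta$. Each of its points has a nearest point close to each of $p_1,\dots,p_m$, and no others. By Lemma~\ref{L:stable} their contact flats lie in the corresponding $A_i$.

Since $\kappa$ is a coordinate on $\Sigma'$, the points having a nearest point with direction in a given countable set form a null set. By (G2), almost every point of $\Sigma'$ has exactly $m$ nearest points. By (G1), $\lambda$ is not constant on $\Sigma'$, so $d\lambda\ne0$ along $\Sigma'$ on a set of positive measure. The tangent space is the common kernel of the independent forms $(n_i,-1)$, so on this set $n_1,\dots,n_m$ are linearly independent.

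Projecting this set to $\R^d$ gives a set $Y$ of positive $\Hh^{d+1-m}$-measure that satisfies the assumptions of Lemma~\ref{L:forbidden}(a). This contradiction rules out $(*)$ and completes the induction.
\end{proof}

\end{document}
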